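\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of local energy control]{A short proof of local energy control\\ near a soliton with a zero-energy resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Palacios and Pusateri on the soliton of the focusing cubic Klein-Gordon equation in one space dimension. For even solutions that stay within distance $\delta$ of the soliton in the energy norm, we show that the integral of the local energy against $dt/\jb{t}$ over $[0,T]$ is $O(\delta^2+\delta^4\log(1+T))$ for every $T$. This is $O(\delta^2)$ up to times $\exp(c\delta^{-2})$, while the original theorem reaches $\exp(c\delta^{-\beta})$ with $\beta<4/3$. The proof bounds the $L^4_tL^\infty_x$ norm of the perturbation on time intervals of length about $\delta^{-4}$. It uses one virial identity and one dispersive estimate, neither of which is affected by the resonance.
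\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns real-valued even solutions of the focusing cubic Klein-Gordon equation
\begin{equation}\label{KG}
\phi_{tt}-\phi_{xx}+\phi-\phi^3=0,\qquad t\geq0,\quad x\in\R,
\end{equation}
that remain close to the soliton
\[
Q(x)=\sqrt2\,\sech x .
\]
The conserved energy is $\int\big[\frac12(\phi_t^2+\phi_x^2+\phi^2)-\frac14\phi^4\big]dx$, and by a solution we always mean one with $(\phi,\phi_t)\in C([0,\infty);H^1\times L^2)$. Palacios and Pusateri \cite{PP} proved that the local energy of $\phi-Q$ is controlled, in a time-averaged sense, for exponentially long times. Our purpose is to give a simpler proof, which also yields a longer time.

\subsection{Linearization and zero-energy resonance}
The perturbation $v=\phi-Q$ solves
\begin{equation}\label{veq}
v_{tt}+\cL v=N,\qquad \cL:=-\partial_x^2+1-6\sech^2x,\qquad N:=3Qv^2+v^3 .
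\end{equation}
The spectrum of the P\"oschl-Teller operator $\cL$ is classically known to be $\{-3,0\}\cup[1,\infty)$. Both eigenvalues are simple, with
\[
\cL Y=-3Y,\quad Y:=\tfrac{\sqrt3}{2}\sech^2x,\quad \|Y\|_{L^2}=1,\qquad\text{and}\qquad \cL Q'=0 .
\]
Let $P_c$ be the spectral projection of $\cL$ on $[1,\infty)$. Since $v$ is even and $Q'$ is odd,
\begin{equation}\label{dec}
v=a(t)Y+\eps,\qquad a:=\jb{v,Y},\qquad \eps=P_cv .
\end{equation}
The bounded even function $R=1-\frac32\sech^2x$ satisfies $\cL R=R$. Because of this resonance, linear waves in general decay only like $t^{-1/2}$, even on compact sets.

\subsection{Center-stable manifold and asymptotic stability}
The negative eigenvalue makes $Q$ unstable. Nevertheless, even data close to $(Q,0)$ on a Lipschitz manifold of codimension one produce global solutions whose distance to $(Q,0)$ is at all times bounded by a multiple of the initial distance \cite{BJ,KMM}. We take this bound as a hypothesis and use nothing else about the manifold. Whether all such solutions converge to $Q$ locally in space is, to our knowledge, open.

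\subsection{Some literature}
For the nonlinearity $|\phi|^{p-1}\phi$ with $p>5$, Krieger-Nakanishi-Schlag \cite{KNS} proved scattering on the center-stable manifold by Strichartz and local decay estimates. Convergence in the local energy norm was obtained through virial estimates by Kowalczyk-Martel-Mu\~noz \cite{KMM} for $p>3$, and by Li-L\"uhrmann \cite{LiLu} for the quadratic equation. None of these problems has an even resonance.

For \eqref{KG}, L\"uhrmann-Schlag \cite{LS} proved decay over exponentially long times for perturbations in a weighted Sobolev space. For perturbations of finite energy, the only earlier result we know is \cite{PP}. Its proof uses time-dependent frequency projections, a transformed nonlinear problem with a coercivity estimate, and several virial functionals, among them a dyadic family of singular ones. The argument below needs none of these except the most elementary functional.

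Finally, Kowalczyk-Martel \cite[Lemma 1]{KM} proved that small \emph{time-periodic} solutions of Klein-Gordon equations without a linear potential satisfy $\frac1T\int_0^T\|\phi\|_{L^\infty}^4\,dt\lesssim\sup_t\|\phi\|_{H^1}^8$, where $T$ is the period. Our key estimate \eqref{L4} is a counterpart of this bound that does not assume periodicity.

\subsection{Main result}

\begin{thm}\label{main}
There is $\delta_0\in(0,1)$ with the following property. Let $0<\delta\leq\delta_0$, and let $\phi$ be an even solution of \eqref{KG} such that
\begin{equation}\label{hyp}
\|(\phi(t)-Q,\phi_t(t))\|_{H^1\times L^2}\leq\delta\qquad\text{for all }t\geq0 .
\end{equation}
Then, with $a$ and $\eps$ as in \eqref{dec}, for every bounded interval $I$ and every $T>0$,
\begin{equation}\label{conc}
\int_0^T\frac1{\jb t}\Big(a^2+\dot a^2+\int_I\big(\eps_t^2+\eps_x^2+\eps^2\big)\,dx\Big)dt
\leq C_I\big(\delta^2+\delta^4\log(1+T)\big),
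\end{equation}
where $C_I$ depends only on $I$. In particular, for any fixed $c>0$ and $\beta\leq2$, the left-hand side is $O(\delta^2)$ when $T=\exp(c\delta^{-\beta})$.
\end{thm}

The main theorem of \cite{PP} (Theorem 1.2 there) is the last assertion for $\beta<4/3$. It is stated with $C\delta$ on the right of \eqref{hyp}, which only changes the constants.

\begin{rem}[The Sine-Gordon kink and the maximal time]\label{remSG}
The same proof gives \eqref{conc} for odd perturbations of the Sine-Gordon kink; see Subsection \ref{secSG}. By the computation in \cite[Remark 1.4]{PP}, wobbling kinks make the left-hand side of order $\delta^4\log T$ for large $T$. The exponent $\beta=2$ is therefore optimal for that equation. We make no claim of optimality for \eqref{KG}.
\end{rem}

\section{Ideas of the proof}

\noindent{\it Set-up.}
We measure the perturbation by the two quantities
\[
E(t):=\int_\R Q\,\big(v_t^2+v_x^2+v^2\big)\,dx,\qquad
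X(T):=\Big(\int_0^T\|v(t)\|_{L^\infty}^4\,dt\Big)^{1/4}.
\]
The first dominates the integrand in \eqref{conc}. The second is a Strichartz norm that is bounded for linear waves in the range of $P_c$, with or without a resonance.

\smallskip
\noindent{\it Step 1: Virial estimate.}
The localized momentum identity gives $\int_0^TE\lesssim\delta^2+T^{1/2}X^2$. No sign or coercivity is needed, since every term without derivatives is bounded by $\|v\|_{L^\infty}^2$.

\smallskip
\noindent{\it Step 2: The Strichartz norm.}
We integrate by parts in time in Duhamel's formula. The propagator then has a kernel of size $\jb{t}^{-1/2}$, and it acts on $N_t$. The term $Qvv_t$ in $N_t$ is handled by Step 1. The outcome is that $X(T)\lesssim\delta$ as long as $T\ll\delta^{-4}$.

\smallskip
\noindent{\it Step 3: Summation.}
Hypothesis \eqref{hyp} lets us restart Step 2 at any time. Hence the average of $E$ over $[0,T]$ is $O(\delta^2T^{-1/2}+\delta^4)$ for $T\geq1$, and the theorem follows by summing over dyadic $T$.

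\smallskip
The tools are all known. The momentum functional appears in \cite{PP}. The Darboux factorization of $\cL$ is classical \cite{DT} and is used in \cite{KMM,LS,PP}. Dispersive estimates that allow a resonance are proved for general potentials in \cite{EKMT}; we prove the special case we need. Lemma \ref{lemStr} combines the usual $TT^*$ argument \cite{GV} with the exchange of space for time derivatives, as in Kato \cite{Kato}. The time $\delta^{-4}$ is the one familiar from the $L^2$ theory of the cubic Schr\"odinger equation \cite{Ts}. In non-resonant problems, Cuccagna-Maeda \cite{CM} have paired a virial inequality with linear smoothing estimates. The point of this note is that these tools, applied on intervals of length about $\delta^{-4}$, suffice.

\subsection{Notation}
We write $\jb t=(1+t^2)^{1/2}$, $\jb{\cdot,\cdot}$ for the $L^2$ inner product, $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $L^q_TL^p$ for $L^q([0,T];L^p(\R))$. The constants in $\lesssim$ are absolute. From now on $\phi$ satisfies the assumptions of Theorem \ref{main}, so that $\|v\|_\infty\lesssim\delta$.

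\section{Decomposition}

Projecting \eqref{veq} gives
\begin{equation}\label{sys}
\ddot a=3a+\jb{N,Y},\qquad \eps_{tt}+\cL\eps=P_cN .
\end{equation}
Since $v\in C_tL^\infty\cap C^1_tL^2$, we have $N\in C^1_tL^2$ with $N_t=(6Qv+3v^2)v_t$. The Cauchy-Schwarz inequality and \eqref{hyp} give, at each time,
\begin{equation}\label{Nest}
\|N\|_1\lesssim\delta\|v\|_\infty,\qquad
\|N_t\|_1\lesssim\big(E^{1/2}+\delta^2\big)\|v\|_\infty .
\end{equation}

\begin{lem}\label{lema}
For every $T>0$ we have $\|a\|_{L^4(0,T)}\lesssim\delta+\delta^{1/4}X(T)$.
\end{lem}

\begin{proof}
By \eqref{sys},
\[
\frac{d}{dt}(a^3\dot a)=3a^2\dot a^2+3a^4+a^3\jb{N,Y}.
\]
Here $|a^3\dot a|\lesssim\delta^4$. Also $|a^3\jb{N,Y}|\lesssim\delta\|v\|_\infty^4$, by \eqref{Nest} and $|a|\lesssim\|v\|_\infty$. Integrating in time, we get $\int_0^Ta^4\,dt\lesssim\delta^4+\delta X(T)^4$.
\end{proof}

\section{The virial estimate}

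\begin{lem}\label{lemvir}
For every $T>0$,
\begin{equation}\label{vir}
\int_0^TE(t)\,dt\lesssim\delta^2+T^{1/2}X(T)^2 .
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{veq} as $v_{tt}-v_{xx}=-W_v(x,v)$, where
\[
W(x,v):=\tfrac12(1-3Q^2)v^2-Qv^3-\tfrac14v^4 .
\]
Since $v$ is bounded and $|Q'|\leq Q$, the function $W$ and its partial derivative in the first variable satisfy
\begin{equation}\label{West}
|W|\lesssim v^2,\qquad |W_x|\lesssim Qv^2 .
\end{equation}
Let $\Phi(x):=\int_0^xQ$, which is bounded, and let $\mathcal P(t):=\int\Phi\,v_xv_t\,dx$. Then $|\mathcal P|\lesssim\delta^2$, and
\begin{align*}
\dot{\mathcal P}&=-\frac12\int Q\,(v_t^2+v_x^2)\,dx-\int\Phi\,v_xW_v\,dx\\
&=-\frac12\int Q\,(v_t^2+v_x^2)\,dx+\int\big(QW+\Phi W_x\big)\,dx .
\end{align*}
The first line holds for energy solutions by mollification in $x$, because $v_{tt}-v_{xx}\in C_tL^2$. The second is an integration by parts, using $v_xW_v=\partial_x[W(x,v)]-W_x$. By \eqref{West} and $Q\in L^1$, it follows that $E+2\dot{\mathcal P}\leq C\|v\|_\infty^2$. Now integrate over $[0,T]$ and apply Cauchy-Schwarz in time.
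\end{proof}

\section{Control of the Strichartz norm}

\begin{prop}\label{propX}
If $\delta_0$ is small enough, then for every $T>0$,
\begin{equation}\label{L4}
X(T)^4\lesssim\delta^4+\delta^8T .
\end{equation}
\end{prop}

We first prove a linear estimate. Let $B:=\sqrt{\cL}\geq1$ on the range of $P_c$, and set
\[
\cG(t):=e^{itB}B^{-2}P_c .
\]
In Lemma \ref{lemdisp} we show by a direct computation that
\begin{equation}\label{disp}
\|\cG(t)g\|_\infty\lesssim\jb t^{-1/2}\|g\|_1,\qquad t\in\R,\quad g\in L^1\cap L^2 .
\end{equation}
We also use the Hardy-Littlewood-Sobolev inequality \cite[Chapter VIII]{St} in the form
\begin{equation}\label{HLS}
\big\|\,|t|^{-1/2}*k\,\big\|_{L^4(\R)}\lesssim\|k\|_{L^{4/3}(\R)} .
\end{equation}

\begin{lem}\label{lemStr}
Let $F\in C^1([0,T];L^2)$, and let $u=P_cu$ solve $u_{tt}+\cL u=P_cF$ with $(u,u_t)\in C([0,T];H^1\times L^2)$. Then, uniformly in $T$,
\[
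\|u\|_{L^4_TL^\infty}\lesssim\|(u,u_t)(0)\|_{H^1\times L^2}+\|F\|_{L^4_TL^1}+\|F(0)\|_1+\|F_t\|_{L^{4/3}_TL^1}.
\]
\end{lem}

\begin{proof}
For $h\in C_c^\infty(\R^2)$, \eqref{disp}, \eqref{HLS} and H\"older's inequality give
\[
\Big\|\int e^{-isB}B^{-1}P_ch(s)\,ds\Big\|_2^2=\iint\jb{\cG(t-s)h(s),h(t)}\,ds\,dt\lesssim\|h\|_{L^{4/3}_tL^1_x}^2 .
\]
By duality,
\begin{equation}\label{hom}
\|e^{\pm itB}B^{-1}P_cg\|_{L^4_tL^\infty_x}\lesssim\|g\|_2 .
\end{equation}
Next let $\cC(t):=\cos(tB)B^{-2}P_c=\frac12(\cG(t)+\cG(-t))$, which also satisfies \eqref{disp}. Since $\partial_s\,\cC(t-s)=\sin((t-s)B)B^{-1}P_c$, an integration by parts in Duhamel's formula gives
\[
u(t)=\cos(tB)u(0)+\frac{\sin(tB)}{B}u_t(0)+\cC(0)F(t)-\cC(t)F(0)-\int_0^t\cC(t-s)F_t(s)\,ds .
\]
The first two terms are bounded by \eqref{hom}, since $\|Bu(0)\|_2\leq\|u(0)\|_{H^1}$. The next two are bounded by \eqref{disp}, since $\jb t^{-1/2}\in L^4(\R)$. The last is bounded by \eqref{disp} and \eqref{HLS}.
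\end{proof}

\begin{proof}[Proof of Proposition \ref{propX}]
Write $X=X(T)$. From \eqref{Nest} we have $\|N(0)\|_1\lesssim\delta^2$ and $\|N\|_{L^4_TL^1}\lesssim\delta X$. From \eqref{Nest}, H\"older's inequality and \eqref{vir},
\[
\|N_t\|_{L^{4/3}_TL^1}\lesssim\big\|E^{1/2}+\delta^2\big\|_{L^2(0,T)}\,X\lesssim\big(\delta+T^{1/4}X+\delta^2T^{1/2}\big)X .
\]
We apply Lemma \ref{lemStr} to $\eps$, with $F=N$, and Lemma \ref{lema} to $a$. As $v=aY+\eps$, we obtain an absolute constant $C_0$ such that, for all $T>0$,
\begin{equation}\label{boot}
X\leq C_0\delta+C_0\big(\delta^{1/4}+\delta^2T^{1/2}+T^{1/4}X\big)X .
\end{equation}
Fix $\eta,\delta_0\in(0,1)$ with $C_0(\delta_0^{1/4}+\eta^2+2C_0\eta)<\frac12$, and let $T_*:=\eta^4\delta^{-4}$. If $X(T)=2C_0\delta$ for some $T\leq T_*$, then \eqref{boot} gives $X<C_0\delta+\frac12X=X$, which is absurd. Since $X$ is continuous and $X(0)=0$, we conclude that $X(T_*)<2C_0\delta$.

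Hypothesis \eqref{hyp} is invariant under forward translations in time. So $\int_J\|v\|_\infty^4\,dt\leq(2C_0\delta)^4$ for every interval $J\subset[0,\infty)$ of length $T_*$. Covering $[0,T]$ by at most $1+T/T_*$ such intervals gives \eqref{L4}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Inserting \eqref{L4} in \eqref{vir}, we find
\[
\int_0^SE(t)\,dt\lesssim\delta^2S^{1/2}+\delta^4S\qquad\text{for all }S\geq1 .
\]
Let $n:=\lceil\log_2(1+T)\rceil$, and cover $[0,T]$ by $[0,1]$ and the intervals $[2^{j-1},2^j]$, $1\leq j\leq n$. Then
\[
\int_0^T\frac{E(t)}{\jb t}\,dt\leq2\sum_{j=0}^n2^{-j}\int_0^{2^j}E(t)\,dt
\lesssim\sum_{j=0}^n\big(2^{-j/2}\delta^2+\delta^4\big)\lesssim\delta^2+\delta^4\log(1+T).
\]
Since $a=\jb{v,Y}$, $\dot a=\jb{v_t,Y}$ and $Y^2/Q\in L^1$, Cauchy-Schwarz gives $a^2+\dot a^2\lesssim E$. Since $\eps=v-aY$ and $\inf_IQ>0$, we also have $\int_I(\eps_t^2+\eps_x^2+\eps^2)\,dx\leq C_IE$. This proves \eqref{conc}. Finally, if $T=\exp(c\delta^{-\beta})$ with $\beta\leq2$, then $\delta^4\log(1+T)\leq(1+c)\delta^2$. \qed

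\section{Supporting material}

\subsection{The dispersive estimate}
We use van der Corput's lemma \cite[Chapter VIII]{St}: if $\psi$ is smooth and real, and $|\psi''|\geq\mu>0$ on a bounded interval $J$, then $|\int_Je^{i\psi}|\lesssim\mu^{-1/2}$.

\begin{lem}\label{lemdisp}
The estimate \eqref{disp} holds.
\end{lem}

\begin{proof}
By density we may take $g$ in the Schwartz class. Let $\tau:=\tanh x$, $\cL_0:=-\partial_x^2+1$, and
\[
S:=\partial_x+\tau,\qquad U:=\partial_x+2\tau,\qquad D:=SU .
\]
From $\tau'=1-\tau^2$ one checks that $U^*U=\cL+3$, $UU^*=S^*S+3$ and $SS^*=\cL_0$. Hence $U\cL=S^*SU$, and so
\[
D\cL=\cL_0D,\qquad D^*D=\cL(\cL+3).
\]
The first identity gives $Df(\cL)g=f(\cL_0)Dg$ for $f(\lambda)=(\lambda-z)^{-1}$, $z\notin\R$. By uniform approximation, the same holds for every $f\in C_0(\R)$. Choose $f$ to vanish for $\lambda\leq0$ and to equal $e^{it\sqrt\lambda}\lambda^{-2}(\lambda+3)^{-1}$ for $\lambda\geq1$. Then
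\[
\cG(t)g=\cL(\cL+3)f(\cL)g=D^*f(\cL_0)Dg .
\]
Now $D^*e^{ix\xi}=p(x,\xi)e^{ix\xi}$ with $p(x,\xi):=3\tau^2-1-3i\xi\tau-\xi^2$. Writing $f(\cL_0)$ as a Fourier multiplier, we see that $\cG(t)$ has the kernel
\[
\cG(t;x,y)=\frac1{2\pi}\int_\R e^{i\psi(\xi)}m(\xi)\,d\xi,\qquad
\psi:=t\jb\xi+(x-y)\xi,\qquad
m:=\frac{p(x,\xi)\,p(y,-\xi)}{(1+\xi^2)^2(4+\xi^2)} .
\]
Uniformly in $x$ and $y$,
\begin{equation}\label{symb}
|m(\xi)|\lesssim\jb\xi^{-2},\qquad|m'(\xi)|\lesssim\jb\xi^{-3}.
\end{equation}
The first bound shows that $|\cG(t;x,y)|\lesssim1$. For $t\neq0$, we have $|\psi''|\geq|t|\jb\xi^{-3}$ between $0$ and $\xi$. By van der Corput's lemma, $\Psi(\xi):=\int_0^\xi e^{i\psi}$ therefore satisfies $|\Psi(\xi)|\lesssim|t|^{-1/2}\jb\xi^{3/2}$. We integrate by parts, the boundary terms vanishing by \eqref{symb}, and obtain
\[
2\pi\,|\cG(t;x,y)|=\Big|\int_\R\Psi\,m'\,d\xi\Big|\lesssim|t|^{-1/2}\int_\R\jb\xi^{-3/2}\,d\xi\lesssim|t|^{-1/2}.\qedhere
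\]
\end{proof}

\subsection{The Sine-Gordon kink}\label{secSG}
This subsection justifies Remark \ref{remSG} and is not needed for Theorem \ref{main}. Let $\phi=K+v$ solve $\phi_{tt}-\phi_{xx}+\sin\phi=0$, where $K=4\arctan e^x$, $v$ is odd, and $\|(v,v_t)(0)\|_{H^1\times L^2}\leq\delta$ is small. We claim that \eqref{conc} holds with $a=0$ and $\eps=v$.

Here $v_{tt}+\cL v=N$ with
\[
\cL=-\partial_x^2+\cos K=S^*S,\qquad N=(1-\cos v)\sin K+(v-\sin v)\cos K .
\]
The spectrum of $\cL$ is $\{0\}\cup[1,\infty)$, and its kernel is spanned by the even function $\sech x$. Thus $v=P_cv$ and $\jb{\cL v,v}\gtrsim\|v\|_{H^1}^2$. Conservation of energy then gives $\|(v,v_t)(t)\|_{H^1\times L^2}\lesssim\delta$ for all $t\geq0$.

Since $|\sin K|\lesssim Q$, the bounds \eqref{Nest} hold. The bounds \eqref{West} hold for $W=\cos K-\cos(K+v)-v\sin K$, because $W_x=-K'N$. In Lemma \ref{lemdisp} we take $D=S$ and $f(\lambda)=e^{it\sqrt\lambda}\lambda^{-2}$ for $\lambda\geq1$. This gives $p=\tau-i\xi$ and $m=p(x,\xi)p(y,-\xi)(1+\xi^2)^{-2}$, which satisfies \eqref{symb}. The rest of the proof is unchanged.

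\end{document}
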